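\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Hartree--Fock equations in $L^p\cap L^2$]{The Hartree and Hartree--Fock equations in $L^p\cap L^2$:\\ the sharp range of potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q40, 35Q55, 42B35, 42B37}
\keywords{Hartree--Fock equations, well-posedness, Fourier restriction, norm inflation}

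\begin{abstract}
We determine the exponents $0<\gamma<d$ for which the Hartree and Hartree--Fock equations on $\R^d$, with interaction $e^{-a|x|}|x|^{-\gamma}$, are well-posed in $L^p\cap L^2$ in the variable $e^{-it\Delta}\psi(t)$. For every $1\le p\le\infty$, they are globally well-posed if $\gamma<2$ and locally well-posed if $\gamma=2$. Both results also hold in $\widehat L^p\cap L^2$. If $\gamma>2$, norm inflation occurs in $L^p\cap L^2$ for every $p\neq2$, and uniform continuity fails for every $p$. Bhimani and Haque had proved well-posedness in $L^p\cap L^2$ for all $p$ when $\gamma<\min\{1,d/2\}$. Our main tool is a Schur test for kernels with values in the dual of the space of functions of bounded quadratic variation in time.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and physical context}
In the mean-field description of $N$ fermions, each orbital moves in the potential generated by the total density, corrected by an exchange term. This gives the Hartree--Fock system. Without the exchange term one obtains the reduced system, and for a single orbital the Hartree equation. The basic interactions in $\R^3$ are the Coulomb potential $|x|^{-1}$ and the Yukawa potential $e^{-a|x|}|x|^{-1}$.

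Orbitals belong to $L^2$, but their pointwise decay is governed by other Lebesgue norms. The group $U(t)=e^{it\Delta}$ is unbounded on $L^p$ for $p\ne2$, so the $L^p$ norm of the solution is not the right quantity to propagate. Zhou \cite{Zh} proposed to measure instead the \emph{profile} $U(-t)\psi(t)$. We ask how singular the interaction can be before the profile leaves $L^p$.

\subsection{Hartree--Fock equations}
Let $d\ge1$, $0<\gamma<d$, $a\ge0$, $\kappa\in\R\setminus\{0\}$ and $K_a(x)=e^{-a|x|}|x|^{-\gamma}$. We study
\begin{equation}\label{hf}
i\partial_t\psi_k+\Delta\psi_k+\kappa\sum_{l=1}^N\Big[\big(K_a*|\psi_l|^2\big)\psi_k-\sigma\big(K_a*(\psi_k\overline{\psi_l})\big)\psi_l\Big]=0,\qquad \psi(0)=\psi_0,
\end{equation}
for $k=1,\dots,N$. Here either $\sigma=1$ and $N\ge2$ (Hartree--Fock), or $\sigma=0$ and $N\ge1$ (reduced Hartree--Fock). Throughout,
\[
\phi(t)=U(-t)\psi(t),\qquad \|f\|_{\widehat L^p}=\|\widehat f\|_{L^{p'}} .
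\]

For the Hartree equation, Carles and Mouzaoui \cite{CM} proved global well-posedness in $\widehat L^\infty\cap L^2$ when $\gamma<\min\{2,d/2\}$. Hyakuna \cite{Hy1} studied $L^p\cap L^2$ for $p\le2$ and $\widehat L^p\cap L^2$ for $p\geq 2$. Data that need not lie in $L^2$ are treated, under conditions linking the exponents, in \cite{HH,Hy2,Hy3}. In particular, \cite{Hy3} gives local solutions in $\widehat L^p$ for $2\le p<\infty$ and $2d(\frac12-\frac1p)\le\gamma<\min\{2,d\}$.

The closest work is that of Bhimani and Haque \cite{BH}, who treat \eqref{hf} for all $1\le p\le\infty$. They prove global well-posedness in $L^p\cap L^2$ for $\gamma<\min\{1,d/2\}$, and local well-posedness also for $\gamma<\min\{1,2d(\frac1p-\frac12)\}$. In $\widehat L^p\cap L^2$ they obtain global solutions for $\gamma<\min\{2,d/2\}$. When $d=1$ they reach all $\gamma<1$ for $4/3<p\le2$ in the first scale and for $2\le p<4$ in the second. Soffer and Wu \cite{SW} prove $L^p$ bounds for profiles when the Fourier transform of the potential is integrable in frequency and time, and apply them to Hartree equations in $\R^3$ with $\gamma<3/2$.

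We show that the threshold is the mass-critical exponent $\gamma=2$, for every $p$. For $\gamma\le2$ put
\[
S(I)=L^{6/\gamma}\big(I,L^{6d/(3d-2\gamma)}(\R^d)\big).
\]
An \emph{$L^2$-solution} is a solution of the Duhamel form of \eqref{hf} whose components lie in $C(I,L^2)\cap S(I)$ on compact intervals $I$. Each $\psi_0\in(L^2)^N$ has a unique maximal $L^2$-solution, defined on an open interval $I_{\max}\ni0$ (Proposition \ref{L2}).

\begin{theorem}[Local well-posedness]\label{local}
Let $0<\gamma<d$, $\gamma\le2$ and $1\le p\le\infty$, and let $X$ be $L^p$ or $\widehat L^p$. If $\psi_0\in(X\cap L^2)^N$, then the profile of the maximal $L^2$-solution satisfies
\[
\phi\in C\big(I_{\max},(X\cap L^2)^N\big).
\]
For each compact interval $I$ with $0\in I\subset I_{\max}$, the map $\psi_0\mapsto\phi$ is defined and Lipschitz from a neighbourhood of $\psi_0$ in $(X\cap L^2)^N$ to $C(I,(X\cap L^2)^N)$.
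\end{theorem}

\begin{theorem}[Global well-posedness]\label{global}
Assume the hypotheses of Theorem \ref{local}.
\begin{enumerate}
\item If $\gamma<2$, then $I_{\max}=\R$ and
\[
\|\phi(t)\|_X\le2\exp\big(C\|\psi_0\|_{L^2}^{4/(2-\gamma)}|t|\big)\|\psi_0\|_X .
\]
\item If $\gamma=2$ and $\|\psi\|_{S(I)}<\infty$ on an interval $I\ni0$, then
\[
\sup_{t\in I}\|\phi(t)\|_X\le C\big(\|\psi_0\|_{L^2},\|\psi\|_{S(I)}\big)\|\psi_0\|_X .
\]
If $I=\R$, then $\phi(t)$ converges in $X^N$ as $t\to\pm\infty$. This is the case whenever $\|\psi_0\|_{L^2}$ is small, whatever the size of $\|\psi_0\|_X$.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) For $1\le p\le2$ the dispersive estimate gives
\[
\|\psi(t)\|_{L^{p'}}\lesssim|t|^{-d(1/p-1/2)}\|\phi(t)\|_{L^p}.
\]
Thus data in $L^1\cap L^2$ become bounded instantly. In case (2) with $I=\R$, the solution decays at the linear rate.

(2) Ma, Miao, Rosenzweig and Zheng \cite{MMRZ} prove that $L^2$-solutions of the Hartree equation with $\gamma=2$, $a=0$ are global and scatter, in the defocusing case and below the ground state mass in the focusing case. Theorem \ref{global}(2) then applies to them with $I=\R$. Focusing solutions of larger mass can blow up, so some restriction is needed for global existence at $\gamma=2$.
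\end{remark}

For $\gamma>2$, a \emph{solution} means one with components in $C([0,T],\cW)$, where $\cW=\widehat L^\infty\cap L^2$. Such solutions exist locally and are unique for all $0<\gamma<d$; see \cite{CM,BH} and Section \ref{ill}.

\begin{theorem}[Ill-posedness]\label{inflation}
Let $2<\gamma<d$ and $1\le p\le\infty$.
\begin{enumerate}
\item If $p\ne2$, then for every $\eps>0$ there are $T\in(0,\eps)$ and a solution on $[0,T]$, with data in $(C_c^\infty)^N$, such that
\[
\|\psi_0\|_{L^p\cap L^2}<\eps,\qquad\|\phi(T)\|_{L^p}>\eps^{-1}.
\]
\item For every $\delta>0$ there is $c>0$ with the following property. For every $\eps>0$ there are $T\in(0,\eps)$ and two solutions on $[0,T]$, with data in $(C_c^\infty)^N$ of $L^p\cap L^2$ norm less than $\delta$, such that
\[
\|\psi_0-\widetilde\psi_0\|_{L^p\cap L^2}<\eps,\qquad\|\phi(T)-\widetilde\phi(T)\|_{L^2}>c .
\]
\end{enumerate}
\end{theorem}

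Table \ref{tab} collects the results.

\begin{table}[ht]
\caption{Summary, for $a\geq0$ and $0<\gamma<d$.}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|l|}
\hline
Space & $p$ & $\gamma$ & Result\\ \hline
$L^p\cap L^2$, $\widehat L^p\cap L^2$ & $[1,\infty]$ & $\gamma<2$ & global\\ \hline
$L^p\cap L^2$, $\widehat L^p\cap L^2$ & $[1,\infty]$ & $\gamma=2$ & local; global for small mass\\ \hline
$L^p\cap L^2$ & $p\ne2$ & $\gamma>2$ & norm inflation\\ \hline
$L^p\cap L^2$ & $[1,\infty]$ & $\gamma>2$ & not uniformly continuous\\ \hline
\end{tabular}
\end{table}

\subsection{Comments on the proofs}
\begin{enumerate}
\item We freeze the $L^2$-solution in the potentials and regard the equation for $\phi$ as a linear integral equation. Its kernel is explicit. The formula is a version of the factorization used in \cite{Hy1,BH} and of the cancellation lemma of \cite{JSS,SW}.
\item The main new step is to integrate this kernel in time \emph{before} taking absolute values in Schur's test. We work in $L^p_xV^2_t$, where $V^2$ is the space of functions of bounded quadratic variation. This space goes back, in dispersive equations, to \cite{KoT,HHK}, where the time norm is the outer one. Here it is the inner one.
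\item For $\gamma<2$ the kernel estimate is elementary. It slices by hyperplanes, as in the bilinear identities of \cite{PV}. For $\gamma=2$ we combine Tao's bilinear restriction theorem \cite{Tao} with a linear restriction estimate, using ideas of Young \cite{Yo}, Christ--Kiselev \cite{CK} and Keel--Tao \cite{KT}. When $d=3$, the linear estimate we use is Guth's \cite{Gu}.
\item Theorem \ref{inflation} uses a small dispersion limit in the spirit of \cite{CCT}. We reach it by multiplying the data by $e^{-i\lambda|x|^2/4}$, which changes no $L^p$ norm.
\item We do not treat the fractional Laplacians that also appear in \cite{BH}. Theorem \ref{inflation} concerns only the $L^p$ scale: for $p>2$, local solutions in $\widehat L^p\cap L^2$ exist when $\gamma<2d(\frac12-\frac1p)$ \cite{BH}, and this bound may exceed $2$.
\end{enumerate}

Section \ref{pre} contains the kernel formula and all the estimates. Theorems \ref{local} and \ref{global} are proved in Section \ref{proofs}, and Theorem \ref{inflation} in Section \ref{ill}.

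\section{Preliminaries and key ingredients}\label{pre}

\noindent\textbf{Notation and known results.}
We write $\|\cdot\|_p$ for the $L^p$ norm, $\langle f,g\rangle=\int f\overline g$, and $\widehat f(\xi)=(2\pi)^{-d/2}\int e^{-ix\cdot\xi}f(x)\,dx$. Products and intersections of spaces carry the maximum norm. Implicit constants may depend on $d,\gamma,\kappa,N$. Set
\[
\cH_a(f,g,h)=\big(K_a*(f\overline g)\big)h,\qquad
\cN_{a,t}(f,g,h)=U(-t)\cH_a\big(U(t)f,U(t)g,U(t)h\big).
\]
Then \eqref{hf} becomes
\begin{equation}\label{prof}
\partial_t\phi=iG_{a,t}(\phi),\qquad
G_{a,t}(\phi)_k=\kappa\sum_{l=1}^N\big[\cN_{a,t}(\phi_l,\phi_l,\phi_k)-\sigma\cN_{a,t}(\phi_k,\phi_l,\phi_l)\big].
\end{equation}

For a compact interval $I$, let $Z(I)=W^{1,1}(I,L^2)$, with norm $\|f\|_{L^\infty(I,L^2)}+\|\partial_tf\|_{L^1(I,L^2)}$. Suppose $\gamma\le2$. The exponents of $S(I)$ are admissible, so the Strichartz and Minkowski inequalities give the first bound below. The H\"older and Hardy--Littlewood--Sobolev inequalities give the second (compare \cite{BH}):
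\begin{equation}\label{str}
\|U(t)f(t)\|_{S(I)}\lesssim\|f\|_{Z(I)},\qquad
\|\cH_a(u_1,u_2,u_3)\|_{L^1(I,L^2)}\lesssim|I|^{1-\gamma/2}\prod_{j=1}^3\|u_j\|_{S(I)}.
\end{equation}
The usual contraction argument based on \eqref{str} yields the following standard facts; see \cite{Caz,MXZ,BH}.

\begin{proposition}\label{L2}
Let $0<\gamma<d$ and $\gamma\le2$. Every $\psi_0\in(L^2)^N$ has a unique maximal $L^2$-solution, and each $\|\psi_k(t)\|_2$ is conserved. For compact $I$ with $0\in I\subset I_{\max}$, the map $\psi_0\mapsto\phi$ is defined and Lipschitz from an $L^2$ neighbourhood of $\psi_0$ to $Z(I)^N$. Moreover:
\begin{enumerate}
\item if $\gamma<2$, then $I_{\max}=\R$, and $\|\phi\|_{Z(I)}\lesssim\|\psi_0\|_2$ on every interval $I$ for which $|I|^{1-\gamma/2}\|\psi_0\|_2^2$ is sufficiently small;
\item if $\gamma=2$, then $\|\phi\|_{Z(I)}\lesssim\|\psi_0\|_2+\|\psi\|_{S(I)}^3$, and for small $\|\psi_0\|_2$ the solution is global with $\|\psi\|_{S(\R)}\lesssim\|\psi_0\|_2$.
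\end{enumerate}
\end{proposition}

Let $m_a=(2\pi)^{-d/2}\widehat{K_a}$. This function is real and even, and $m_0$ is a multiple of $|z|^{\gamma-d}$.

\begin{lemma}\label{mult}
For $z\neq0$ we have $\sup_{a\ge0}|m_a(z)|+\int_0^\infty|\partial_am_a(z)|\,da\lesssim|z|^{\gamma-d}$.
\end{lemma}
\begin{proof}
Let $\nu\in\{\gamma,\gamma-1\}$ and $u=e^{-a|x|}|x|^{-\nu}$ with $a>0$. Then $|\partial^\alpha u|\lesssim_\alpha|x|^{-\nu-|\alpha|}$ uniformly in $a$. Splitting smoothly at $|x|=1/|z|$ and integrating by parts in the outer region gives $|\widehat u(z)|\lesssim|z|^{\nu-d}$. Also $\|u\|_1=Ca^{\nu-d}$. Hence $|m_a(z)|\lesssim(a+|z|)^{\gamma-d}$ and $|\partial_am_a(z)|\lesssim(a+|z|)^{\gamma-1-d}$.
\end{proof}

\subsection{Kernel formula for the nonlinearity}
For $s\in\R$ and $x,z\in\R^d$, define
\begin{equation}\label{B}
B_s[f,g](x,z)=\int_{\R^d}e^{isy\cdot z}f(x+y)\overline{g(x+y+z)}\,dy .
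\end{equation}
Changes of variable show that
\begin{equation}\label{sym}
B_s[f,g](x,z)=e^{-isx\cdot z}B_s[f,g](0,z)=\overline{B_s[g,f](x+z,-z)}.
\end{equation}

\begin{lemma}\label{kernel}
For $f,g,h\in\cS$ and $t>0$,
\begin{align}
\cN_{a,t}(f,g,h)(x)&=\int(2t)^{-\gamma}m_{2at}(z)\,B_{-1/(2t)}[f,g](x,z)\,h(x+z)\,dz,\label{k1}\\
\widehat{\cN_{a,t}(f,g,h)}(x)&=\int m_a(z)\,B_{2t}[\widehat f,\widehat g](x,z)\,\widehat h(x+z)\,dz.\label{k2}
\end{align}
\end{lemma}
\begin{proof}
Let $W_\xi=U(-t)e^{ix\cdot\xi}U(t)$. By Fourier inversion,
\[
\cN_{a,t}(f,g,h)=\int m_a(\xi)\langle W_\xi f,g\rangle\,W_{-\xi}h\,d\xi .
\]
A direct computation gives
\[
\widehat{W_\xi f}(\eta)=e^{it(2\eta\cdot\xi-|\xi|^2)}\widehat f(\eta-\xi),\qquad
W_\xi f(x)=e^{ix\cdot\xi+it|\xi|^2}f(x+2t\xi).
\]
For \eqref{k2}, put $z=\xi$ and write the variable of the inner product as $x+y+z$. The total phase is then $2ty\cdot z$. For \eqref{k1}, do the same in physical space with $z=-2t\xi$. The total phase is $-y\cdot z/(2t)$, and $(2t)^{-d}m_a(z/(2t))=(2t)^{-\gamma}m_{2at}(z)$.
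\end{proof}

\subsection{Quadratic variation}
For a function $\theta$ on a compact interval $J$, let
\[
\|\theta\|_{V^2(J)}=\sup_J|\theta|+\sup_{s_0<\dots<s_n}\Big(\sum_j|\theta(s_j)-\theta(s_{j-1})|^2\Big)^{1/2}.
\]
This norm is submultiplicative, and it is controlled by the supremum plus the total variation. Functions of finite norm have at most countably many discontinuities. For $b\in L^1(J)$ put
\[
\|b\|_{*,J}=\sup\Big\{\Big|\int_Jb\,\theta\,ds\Big|:\ \|\theta\|_{V^2(J)}\le1\Big\}.
\]
It follows from the definition that
\begin{equation}\label{basic}
\|b\|_{*,J}\le\|b\|_{L^1(J)},\qquad\|\theta b\|_{*,J}\le\|\theta\|_{V^2(J)}\|b\|_{*,J},\qquad\|b\|_{*,J_1\cup J_2}\le\|b\|_{*,J_1}+\|b\|_{*,J_2}
\end{equation}
for adjacent $J_1,J_2$. Also $\|b(s(t))s'(t)\|_{*,I}=\|b\|_{*,J}$ if $s:I\to J$ is an increasing diffeomorphism.

\begin{lemma}\label{var}
Let $b\in L^1(J)$.
\begin{enumerate}
\item $\big\|\int_{\min J}^{s}b\big\|_{V^2(J)}\le6\|b\|_{*,J}$.
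\item If $b(s)=\int_\R e^{is\tau}\varphi(\tau)\,d\tau$ with $\varphi\in L^1$, and $0\le\beta<1$, then
\[
\|b\|_{*,J}\lesssim_\beta|J|^{(1-\beta)/2}\Big(\int|\tau|^{-\beta}|\varphi(\tau)|^2d\tau\Big)^{1/2}.
\]
\item Let $\cP_0=\{J\}$, and let $\cP_m$ arise by cutting each interval of $\cP_{m-1}$ in two. If the mesh tends to zero, then
\[
\|b\|_{*,J}\le\sum_{m\ge0}\Big(\sum_{J'\in\cP_m}\Big|\int_{J'}b\Big|^2\Big)^{1/2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For disjoint intervals $J_j$ we have $\|\sum c_j1_{J_j}\|_{V^2}\le3\|c\|_{\ell^2}$. By duality, $(\sum_j|\int_{J_j}b|^2)^{1/2}\le3\|b\|_{*,J}$. This controls both parts of the norm of the primitive.

(2) Let $\|\theta\|_{V^2(J)}\le1$, and extend $\theta$ by zero. For $h>0$,
\[
\|\theta(\cdot+h)-\theta\|_2^2=\int_0^h\sum_{j\in\mathbb Z}|\theta(s+jh+h)-\theta(s+jh)|^2ds\lesssim h .
\]
The same quantity is at most $4|J|$. For $0<\beta<1$ it follows that
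\[
\int|\tau|^\beta|\widehat\theta(\tau)|^2d\tau=C_\beta\int_0^\infty\|\theta(\cdot+h)-\theta\|_2^2\frac{dh}{h^{1+\beta}}\lesssim_\beta|J|^{1-\beta}.
\]
For $\beta=0$ this bound is Plancherel's theorem. Now apply Fubini's theorem and Cauchy--Schwarz.

(3) Let $\theta_m$ equal $\theta(\inf J')$ on each $J'\in\cP_m$. Then $\theta_m\to\theta$ boundedly almost everywhere. The difference $\theta_m-\theta_{m-1}$ vanishes on each left child. On each right child it equals the increment of $\theta$ across the left sibling. Apply Cauchy--Schwarz to each term of $\int b\theta=\int b\theta_0+\sum_{m\ge1}\int b(\theta_m-\theta_{m-1})$.
\end{proof}

\subsection{Bilinear estimates}
For $f,g\in\cS$, define
\[
\cA_J(f,g)=\sup_{x\in\R^d}\int_{\R^d}|z|^{\gamma-d}\,\big\|s\mapsto B_s[f,g](x,z)\big\|_{*,J}\,dz .
\]
In polar coordinates $z=\rho\omega$,
\begin{equation}\label{slice}
B_s[f,g](0,\rho\omega)=\int_\R e^{is\rho c}R(c,\rho,\omega)\,dc,\qquad
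R(c,\rho,\omega)=\int_{\omega^\perp}f(c\omega+y)\overline{g((c+\rho)\omega+y)}\,dy .
\end{equation}
When $d=1$, the last integral means evaluation at $y=0$.

\begin{proposition}[Subcritical case]\label{sub}
If $0<\gamma<\min\{2,d\}$, then $\cA_J(f,g)\lesssim|J|^{1-\gamma/2}\|f\|_2\|g\|_2$.
\end{proposition}
\begin{proof}
Translating $f$ and $g$, we may take $x=0$. Choose $\beta=0$ if $d=1$, and $\max\{0,\gamma-1\}<\beta<1$ if $d\ge2$. In both cases $\gamma<1+\beta$. Put
\[
Q(\rho,\omega)^2=\int_\R\Big(\frac\rho{|c|}\Big)^\beta|R(c,\rho,\omega)|^2dc .
\]
We claim that
\begin{equation}\label{Q}
\int_{S^{d-1}}\Big(\int_0^\infty Q(\rho,\omega)^2d\rho\Big)^{1/2}d\omega\lesssim\|f\|_2\|g\|_2 .
\end{equation}
For $d=1$ this is immediate. For $d\ge2$, let $T_\omega(y)$ be the absolute value of the tangent of the angle between $y$ and $\omega$. For nonzero $y\in\omega^\perp$,
\[
\Big(\frac\rho{|c|}\Big)^\beta\le1+\Big(\frac{|c+\rho|}{|c|}\Big)^\beta,\qquad
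\frac{|c+\rho|}{|c|}=\frac{T_\omega(c\omega+y)}{T_\omega((c+\rho)\omega+y)} .
\]
Apply Cauchy--Schwarz on $\omega^\perp$, and integrate first in $\rho$ and then in $c$. This gives
\[
\int_0^\infty Q(\rho,\omega)^2d\rho\le\|f\|_2^2\|g\|_2^2+\|T_\omega^{\beta/2}f\|_2^2\,\|T_\omega^{-\beta/2}g\|_2^2 .
\]
Since $\beta<1$, the integrals $\int_{S^{d-1}}T_\omega(y)^{\pm\beta}d\omega$ are finite, and they do not depend on $y\ne0$. Cauchy--Schwarz in $\omega$ proves \eqref{Q}.

By \eqref{slice} and Lemma \ref{var}(2),
\[
\|B_\cdot[f,g](0,\rho\omega)\|_{*,J}\lesssim|J|^{(1-\beta)/2}\rho^{-1/2-\beta}Q(\rho,\omega).
\]
Let $\rho_0=|J|^{-1/2}$. By Cauchy--Schwarz in $\rho$ and \eqref{Q}, the region $|z|>\rho_0$ contributes at most
\[
C|J|^{(1-\beta)/2}\Big(\int_{\rho_0}^\infty\rho^{2\gamma-3-2\beta}d\rho\Big)^{1/2}\|f\|_2\|g\|_2\lesssim|J|^{1-\gamma/2}\|f\|_2\|g\|_2 .
\]
Since $|B_s|\le\|f\|_2\|g\|_2$, the region $|z|\le\rho_0$ contributes at most $C|J|\rho_0^\gamma\|f\|_2\|g\|_2$, which is of the same size.
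\end{proof}

For $\gamma=2$ we need the extension operator and its transpose,
\[
Ef(s,w)=\int e^{iw\cdot y-is|y|^2/2}f(y)\,dy,\qquad E^{\mathrm t}F(z)=\iint e^{iw\cdot z-is|z|^2/2}F(s,w)\,dw\,ds .
\]
We use the following three theorems.
\begin{itemize}
\item Strichartz \cite{St}: $E$ maps $L^2(\R^d)$ boundedly to $L^{2(d+2)/d}(\R^{1+d})$.
\item Tao \cite[Theorem 1.1]{Tao}: if $d\ge2$, $r_0>\frac{d+3}{d+1}$, and $f,g$ are supported in two fixed disjoint closed cubes, then $\|Ef\,Eg\|_{L^{r_0}(\R^{1+d})}\lesssim\|f\|_2\|g\|_2$.
\item Guth \cite[Theorem 1.1]{Gu}: if $d=3$, $\mu>14/5$, and $f$ is supported in a fixed ball, then $\|Ef\|_{L^\mu(\R^4)}\lesssim\|f\|_\mu$.
\end{itemize}
They imply that for each $d\ge3$ there are exponents $\frac{d+3}{d+1}<r<q\le2$ such that
\begin{equation}\label{restr}
\|E^{\mathrm t}F\|_{L^q(|z|\le2^{n+1})}\lesssim2^{n(d/q-(d+2)/r')}\|F\|_{L^r(\R^{1+d})},\qquad n\in\mathbb Z .
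\end{equation}
Indeed, by scaling it suffices to take $n=0$. For $d\ge4$, dualize the Strichartz estimate and take $q=2$, $r=\frac{2(d+2)}{d+4}$. This $r$ exceeds $\frac{d+3}{d+1}$ because $d^2-d-8>0$. For $d=3$, interpolate Guth's estimate at $\mu=2.9$ with the trivial $L^1\to L^\infty$ bound, giving the latter a small weight. This yields an $L^{q'}\to L^{r'}$ bound with $2\le q'<r'<3$, and we dualize.

Fix a smooth radial function $\chi$ that equals $1$ on $1\le|z|\le2$ and is supported in $\frac12\le|z|\le4$. Let $P_n$ be the Fourier multiplier in $w$ with symbol $\chi(2^{-n}z)$. For $F=Ef\,\overline{Eg}$, Fourier inversion and \eqref{sym} give
\begin{equation}\label{BF}
B_s[f,g](x,z)=(2\pi)^{-d}\int e^{iw\cdot z-is|z|^2/2}F(s,w+sx)\,dw .
\end{equation}

\begin{lemma}\label{besov}
If $d\ge2$ and $\frac{d+3}{d+1}<r<2$, then
\[
\sum_{n\in\mathbb Z}2^{n((d+2)/r-d)}\big\|P_n(Ef\,\overline{Eg})\big\|_{L^r(\R^{1+d})}\lesssim\|f\|_2\|g\|_2 .
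\]
\end{lemma}
\begin{proof}
Fix $\frac{d+3}{d+1}<r_0<r$. We first prove three bounds for $P_0F$.

Tile $\R^d$ by cubes of diameter $1/8$, and decompose $f$ and $g$ accordingly. Only pairs of cubes at distance between $1/4$ and $4$ contribute to $P_0F$, and each cube belongs to boundedly many such pairs. Up to a common translation, which is a Galilean symmetry, there are finitely many pairs. Tao's theorem and Cauchy--Schwarz therefore give
\begin{equation}\label{b1}
\|P_0F\|_{r_0}\lesssim\|f\|_2\|g\|_2 .
\end{equation}
Next, by \eqref{BF},
\begin{equation}\label{b2}
\|P_0F\|_\infty\lesssim\int_{|z|\le4}\int|f(y)||g(y+z)|\,dy\,dz\lesssim\min\{\|f\|_1\|g\|_2,\ \|f\|_2\|g\|_1\}.
\end{equation}
Finally, use \eqref{BF}, \eqref{slice}, Plancherel's theorem in $w$ and $s$, and Cauchy--Schwarz on $\omega^\perp$:
\begin{equation}\label{b3}
\begin{split}
\|P_0F\|_2^2&\lesssim\int_{S^{d-1}}\int_{1/2}^4\int_\R|R|^2\,dc\,d\rho\,d\omega\\
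&\le\int_{S^{d-1}}\iint_{|(y'-y)\cdot\omega|\le4}|f(y)|^2|g(y')|^2\,dy\,dy'\,d\omega
\lesssim\iint\frac{|f(y)|^2|g(y')|^2}{|y-y'|}\,dy\,dy' .
\end{split}
\end{equation}

Call $f$ a \emph{$j$-atom} if $|f|\le2^{-dj/2}$ and $f$ vanishes outside a set of measure $2^{dj}$. Then $\|f\|_2\le1$, $\|f\|_1\le2^{dj/2}$ and $\sup_{y'}\int|f(y)|^2|y-y'|^{-1}dy\lesssim2^{-j}$. For a $j$-atom $f$ and an $l$-atom $g$, the three bounds become
\[
\|P_0F\|_{r_0}\lesssim1,\qquad\|P_0F\|_\infty\lesssim2^{d\min\{j,l\}/2},\qquad\|P_0F\|_2\lesssim2^{-\max\{j,l\}/2}.
\]
Since $r_0<r<2$, H\"older's inequality lets us combine the first bound with either of the others. Hence $\|P_0F\|_r\lesssim2^{-\delta(|j|+|l|)}$ for some $\delta>0$. The map $f\mapsto2^{nd/2}f(2^n\cdot)$ sends $j$-atoms to $(j-n)$-atoms, so rescaling gives
\begin{equation}\label{atoms}
2^{n((d+2)/r-d)}\|P_nF\|_r\lesssim2^{-\delta(|j-n|+|l-n|)}.
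\end{equation}

As in \cite[Section 5]{KT}, every $f\in L^2$ is a sum $\sum\alpha_jf_j$ of multiples of $j$-atoms with $\|\alpha\|_{\ell^2}\lesssim\|f\|_2$. To see this, take nested sets $\Omega_j$ of measure $2^{dj}$ on which $|f|$ is largest. Put $\alpha_jf_j=f1_{\Omega_j\setminus\Omega_{j-1}}$ and $\alpha_j=2^{dj/2}f^*(2^{d(j-1)})$, where $f^*$ is the decreasing rearrangement. Write $g=\sum\alpha_l'g_l$ in the same way. By \eqref{atoms}, the sum in the lemma is at most
\[
C\sum_n\Big(\sum_j2^{-\delta|j-n|}\alpha_j\Big)\Big(\sum_l2^{-\delta|l-n|}\alpha'_l\Big)\lesssim\|\alpha\|_{\ell^2}\|\alpha'\|_{\ell^2}.\qedhere
\]
\end{proof}

\begin{proposition}[Critical case]\label{crit}
Let $\gamma=2<d$, and let $r$ be as in \eqref{restr}. For non-overlapping compact intervals $J_j\subset\R$,
\[
\Big(\sum_j\cA_{J_j}(f,g)^r\Big)^{1/r}\lesssim\|f\|_2\|g\|_2 .
\]
\end{proposition}
\begin{proof}
Fix $J$, $x$ and $n$, and put $F_n(s,w)=(P_nF)(s,w+sx)$. On the annulus $\Omega=\{2^n\le|z|\le2^{n+1}\}$, formula \eqref{BF} gives
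\[
\int_{J'}B_s[f,g](x,z)\,ds=(2\pi)^{-d}E^{\mathrm t}(1_{J'}F_n)(z)
\]
for every interval $J'\subset J$. Given $\eps>0$, let $\cP_m$ divide $J$ into $2^m$ intervals of equal mass for the measure $(\|F_n(s)\|_r^r+\eps)\,ds$. The mesh tends to zero. We use Lemma \ref{var}(3), the inclusion $\ell^q\subset\ell^2$, H\"older's inequality on $\Omega$, and \eqref{restr}:
\begin{align*}
\int_\Omega|z|^{2-d}\|B_\cdot[f,g](x,z)\|_{*,J}\,dz
&\lesssim2^{n(2-d+d/q')}\sum_{m\ge0}\Big(\sum_{J'\in\cP_m}\|E^{\mathrm t}(1_{J'}F_n)\|_{L^q(\Omega)}^q\Big)^{1/q}\\
&\lesssim2^{n((d+2)/r-d)}\sum_{m\ge0}2^{m(1/q-1/r)}\big(\|F_n\|_{L^r(J\times\R^d)}^r+\eps|J|\big)^{1/r}.
\end{align*}
The series converges because $r<q$, and the norm of $F_n$ does not depend on $x$. Letting $\eps\to0$ and summing over $n$, we get
\[
\cA_J(f,g)\lesssim\sum_n2^{n((d+2)/r-d)}\|P_nF\|_{L^r(J\times\R^d)} .
\]
Take the $\ell^r$ norm over the $J_j$, and apply Minkowski's inequality and Lemma \ref{besov}.
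\end{proof}

\subsection{Trilinear estimates}\label{tri}
From here to the end of Section \ref{proofs} we assume $\gamma\le2$ and $t\ge0$. When $X=\widehat L^p$, we replace all functions by their spatial Fourier transforms and $p$ by $p'$. With this convention the norm to be propagated is always that of $L^p$, and Lemma \ref{kernel} reads
\[
\cN_{a,t}(f,g,h)(x)=\int\Gamma[f,g](t,x,z)\,h(x+z)\,dz ,
\]
where $\Gamma[f,g]$ is the kernel in \eqref{k1} or \eqref{k2}. If $f$ and $g$ depend on time, they are evaluated at $t$.

Let $I\subset[0,\infty)$ be compact. Let $Z_0(I)$ be the space of continuous, piecewise affine maps from $I$ to $\cS$. It is dense in $Z(I)$. For $f,g\in Z_0(I)$ and a compact interval $I'\subset I$, define
\[
\Lambda_{I'}(f,g)=\sup_x\int\|\Gamma[f,g](\cdot,x,z)\|_{*,I'}\,dz .
\]
For Schwartz $f,g$, the function $(\xi,z)\mapsto\int e^{iy\cdot\xi}f(y)\overline{g(y+z)}\,dy$ is Schwartz. Hence $|B_s[f,g](x,z)|\le C_{f,g}(1+|z|+|sz|)^{-d}$. By Lemma \ref{mult}, both kernels satisfy
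\begin{equation}\label{crude}
\sup_{t\in I,\,t>0}\int\sup_x|\Gamma[f,g](t,x,z)|\,dz\le C_{f,g},\qquad\text{so}\qquad\Lambda_{I'}(f,g)\le C_{f,g}|I'|,
\end{equation}
for $f,g\in Z_0(I)$. If $\gamma<2$ let $r=2/(2-\gamma)$, and if $\gamma=2$ let $r$ be as in Proposition \ref{crit}.

\begin{proposition}\label{control}
Each $\Lambda_{I'}$ extends continuously to $Z(I)\times Z(I)$. The extension is subadditive over adjacent intervals. For fixed $f,g$ it tends to zero uniformly as $|I'|\to0$. For non-overlapping $I_j\subset I$,
\begin{equation}\label{lr}
\Big(\sum_j\Lambda_{I_j}(f,g)^r\Big)^{1/r}\lesssim|I|^{1-\gamma/2}\|f\|_{Z(I)}\|g\|_{Z(I)} .
\end{equation}
\end{proposition}
\begin{proof}
First let $f,g\in\cS$ be independent of time. For the kernel \eqref{k2}, estimate \eqref{lr} follows from Lemma \ref{mult} and Propositions \ref{sub} and \ref{crit}, with $s=2t$.

For the kernel \eqref{k1}, let $I'=[t_0,t_1]$ with $t_0>0$. Substitute $s=-1/(2t)$, which maps $I'$ onto an interval $J$, and note that $(2t)^{-\gamma}dt=\frac12(2t)^{2-\gamma}ds$. By Lemma \ref{mult}, the function $t\mapsto(2t)^{2-\gamma}m_{2at}(z)$ has $V^2(I')$ norm at most $Ct_1^{2-\gamma}|z|^{\gamma-d}$. Thus \eqref{basic} gives
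\[
\Lambda_{I'}(f,g)\lesssim t_1^{2-\gamma}\cA_J(f,g).
\]
If $\gamma=2$, then \eqref{lr} follows from Proposition \ref{crit}. If $\gamma<2$ and $t_1\le2t_0$, then $|J|\le|I'|/t_1^2$, and Proposition \ref{sub} gives
\begin{equation}\label{short}
\Lambda_{I'}(f,g)\lesssim|I'|^{1-\gamma/2}\|f\|_2\|g\|_2 .
\end{equation}
If $t_1>2t_0$, cut $I'$ at the points $2^{-n}t_1$ and sum a geometric series; \eqref{short} still holds. Our choice of $r$ then gives \eqref{lr}. For all $\gamma\le2$, an interval starting at $0$ is handled by removing $[0,\eps]$, using subadditivity and \eqref{crude}, and letting $\eps\to0$.

Any $f\in Z_0(I)$ is a finite sum $\sum\theta_i(t)f_i$, where $\theta_i:I\to[0,1]$ is monotone, $f_i\in\cS$, and $\sum\|f_i\|_2\le\|f\|_{Z(I)}$. Indeed, take for the $f_i$ the initial value and the successive increments of $f$. So \eqref{lr} extends to $Z_0(I)$ by \eqref{basic} and the triangle inequality. Since
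\[
|\Lambda_{I'}(f,g)-\Lambda_{I'}(\tilde f,\tilde g)|\le\Lambda_{I'}(f-\tilde f,g)+\Lambda_{I'}(\tilde f,g-\tilde g),
\]
the extension to $Z(I)$ exists, and approximation from $Z_0(I)$ is uniform in $I'$. The stated properties pass to the limit from \eqref{basic}, \eqref{crude} and \eqref{lr}.
\end{proof}

For $1\le p\le\infty$, let $Y^p(I)$ be the Banach space of measurable functions $h(t,x)$ that are continuous in $t$ for almost every $x$ and satisfy
\[
\|h\|_{Y^p(I)}=\big\|\,\|h(\cdot,x)\|_{V^2(I)}\big\|_{L^p_x}<\infty .
\]
Clearly $\sup_{t\in I}\|h(t)\|_p\le\|h\|_{Y^p(I)}$. Also $Z(I)\hookrightarrow Y^2(I)$, by Minkowski's inequality applied to $\int_I|\partial_th(t,x)|\,dt$.

\begin{proposition}\label{duh}
Let $I=[t_0,t_1]\subset[0,\infty)$. For $f,g\in Z(I)$ there is an operator $\cD[f,g]$, sesquilinear in $(f,g)$ and defined consistently on all the spaces $Y^p(I)$, such that
\begin{equation}\label{schur}
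\|\cD[f,g]h\|_{Y^p(I)}\le6\max\{\Lambda_I(f,g),\Lambda_I(g,f)\}\,\|h\|_{Y^p(I)},\qquad1\le p\le\infty .
\end{equation}
If $h\in Z(I)$, then $\cD[f,g]h(t)=\int_{t_0}^t\cN_{a,\tau}(f(\tau),g(\tau),h(\tau))\,d\tau$.
\end{proposition}
\begin{proof}
For $f,g\in Z_0(I)$, set
\[
\cD[f,g]h(t,x)=\int_{\R^d}\int_{t_0}^t\Gamma[f,g](\tau,x,z)\,h(\tau,x+z)\,d\tau\,dz .
\]
By \eqref{crude}, this converges absolutely for almost every $x$. Lemma \ref{var}(1) and \eqref{basic} give
\[
\|\cD[f,g]h(\cdot,x)\|_{V^2(I)}\le6\int\|\Gamma[f,g](\cdot,x,x'-x)\|_{*,I}\,\|h(\cdot,x')\|_{V^2(I)}\,dx' .
\]
The nonnegative kernel on the right has integral in $x'$ at most $\Lambda_I(f,g)$. By \eqref{sym}, its integral in $x$ is at most $\Lambda_I(g,f)$. Schur's test proves \eqref{schur}.

By \eqref{lr}, the map $(f,g)\mapsto\cD[f,g]$ extends to $Z(I)\times Z(I)$ by continuity in each operator norm. The extensions agree on intersections, because convergence in $Y^p$ implies almost everywhere convergence along a subsequence. The last assertion holds on $Z_0(I)^3$ by Lemma \ref{kernel}. Both of its sides are continuous from $Z(I)^3$ to $C(I,L^2)$, by \eqref{schur} and \eqref{str}, so it holds in general.
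\end{proof}

\section{Proofs of the main results}\label{proofs}

If $\psi(t)$ solves \eqref{hf}, so does $\overline{\psi(-t)}$. It therefore suffices to consider $t\ge0$. We keep the convention of Subsection \ref{tri}.

\subsection{Local well-posedness}
\begin{proof}[Proof of Theorem \ref{local}]
Let $I=[0,T]\subset I_{\max}$, so that $\phi\in Z(I)^N$. On a subinterval $I'=[t_0,t_1]$, define the linear operator
\[
(\cL_\phi h)_k=i\kappa\sum_{l=1}^N\big(\cD[\phi_l,\phi_l]h_k-\sigma\cD[\phi_k,\phi_l]h_l\big).
\]
By Proposition \ref{duh}, its norms on $Y^p(I')^N$ and on $Y^2(I')^N$ are at most
\[
\ell(I')=C_0\sum_{k,l}\Lambda_{I'}(\phi_k,\phi_l),
\]
where $C_0$ depends only on $\kappa$ and $N$.

\emph{Step 1: one interval.} Suppose that $\ell(I')\le\frac12$ and $\phi(t_0)\in(L^p\cap L^2)^N$. The Neumann series solves
\[
h=\phi(t_0)+\cL_\phi h
\]
in $(Y^p(I')\cap Y^2(I'))^N$, and the solution is unique in $Y^2(I')^N$. By \eqref{prof} and Proposition \ref{duh}, the function $\phi\in Z(I')^N\subset Y^2(I')^N$ solves the same equation. Hence $h=\phi$, and
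\begin{equation}\label{step}
\|\phi\|_{Y^p(I')}\le2\|\phi(t_0)\|_p,\qquad\|\phi(t_1)-\phi(t_0)\|_p\le2\ell(I')\|\phi(t_0)\|_p .
\end{equation}

\emph{Step 2: subdivision.} By Proposition \ref{control}, we can cut $I$ into finitely many intervals with $\ell\le\frac14$. Starting from the left, merge consecutive intervals until $\ell$ first reaches $\frac14$, and then begin a new group. By subadditivity, every group has $\ell\le\frac12$. All groups but the last have $\ell\ge\frac14$, so \eqref{lr} bounds their number by
\begin{equation}\label{count}
n\le1+C\big(T^{1-\gamma/2}\|\phi\|_{Z(I)}^2\big)^r .
\end{equation}
Iterating \eqref{step}, we obtain
\begin{equation}\label{bound}
\sup_{t\in I}\|\phi(t)\|_p\le2^n\|\psi_0\|_p .
\end{equation}
Since $\ell(I')\to0$ uniformly as $|I'|\to0$, the second inequality in \eqref{step} shows that $\phi$ is continuous in $L^p$. This includes $p=\infty$.

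\emph{Step 3: dependence on the data.} Let $\phi$ and $\tilde\phi$ be the profiles of two data in a small bounded neighbourhood of the given datum. By Proposition \ref{L2}, they are bounded in $Z(I)^N$, and $\|\phi-\tilde\phi\|_{Z(I)}\le C\|\psi_0-\widetilde\psi_0\|_2$. Apply Step 2 to the sum of the two corresponding functions $\ell$. This gives a uniformly bounded number of intervals. On each of them,
\[
\phi-\tilde\phi=(\phi-\tilde\phi)(t_0)+\cL_\phi(\phi-\tilde\phi)+(\cL_\phi-\cL_{\tilde\phi})\tilde\phi .
\]
By sesquilinearity and \eqref{lr}, the operator $\cL_\phi-\cL_{\tilde\phi}$ has norm at most $C\|\phi-\tilde\phi\|_{Z(I)}$. Also $\tilde\phi$ is bounded in $Y^p(I')^N$, by \eqref{step} and \eqref{bound}. Therefore
\[
\|\phi-\tilde\phi\|_{Y^p(I')}\le2\|(\phi-\tilde\phi)(t_0)\|_p+C\|\psi_0-\widetilde\psi_0\|_2 ,
\]
with $C$ uniform on the neighbourhood. Iteration gives the Lipschitz bound.
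\end{proof}

\subsection{Global well-posedness}
\begin{proof}[Proof of Theorem \ref{global}]
(1) We may assume $\psi_0\neq0$. Let $T_0=c\|\psi_0\|_2^{-4/(2-\gamma)}$ with $c$ small. By Proposition \ref{L2}(1) and \eqref{lr}, every interval of length at most $T_0$ has $\ell\le\frac12$. Then \eqref{step} gives $\|\phi(t)\|_p\le2^{1+t/T_0}\|\psi_0\|_p$.

(2) Proposition \ref{L2}(2) bounds the $Z$ norm of $\phi$ on all compact subintervals of $I$ in terms of $\|\psi_0\|_2$ and $\|\psi\|_{S(I)}$. The power of $T$ in \eqref{count} is now zero, so \eqref{bound} gives the uniform estimate.

Suppose $I=\R$. Then $\ell([t_0,t_1])\to0$ as $t_0,t_1\to\infty$. Otherwise there would be infinitely many disjoint intervals on which $\ell$ is bounded below, contrary to \eqref{lr}. By \eqref{step}, $\phi(t)$ is Cauchy in $L^p$ as $t\to\infty$. The assertion for small mass follows from Proposition \ref{L2}(2).
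\end{proof}

\section{Ill-posedness for $\gamma>2$}\label{ill}

Let $2<\gamma<d$. We use the spaces $\cW=\widehat L^\infty\cap L^2$ and
\[
\Sigma=\{f\in H^d(\R^d):|x|^df\in L^2\}\subset\cW .
\]
The group $U(t)$ is strongly continuous on both, and isometric on $\cW$. Multiplication by $M_\lambda=e^{-i\lambda|x|^2/4}$ preserves $\Sigma$.

Since $|z|^{\gamma-d}\in L^1+L^\infty$, Lemma \ref{mult} gives $\|K_a*(f\overline g)\|_{\widehat L^\infty}\lesssim\|f\|_\cW\|g\|_\cW$. Thus $\cH_a$ is a bounded trilinear map on $\cW$. On $\Sigma$ we have
\begin{equation}\label{sigma}
\|(K*(f\overline g))h\|_\Sigma\lesssim\|K\|_{L^1+L^\infty}\|f\|_\Sigma\|g\|_\Sigma\|h\|_\Sigma ,
\end{equation}
because $f\overline g\in H^d\cap W^{d,1}$, so that $K*(f\overline g)\in H^d+W^{d,\infty}$.

In either space, \eqref{prof} is therefore an ordinary differential equation whose vector field is Lipschitz on bounded sets. We use the following consequence of Gronwall's inequality. Consider a family of such equations on a fixed time interval, with uniform Lipschitz bounds. Suppose they have uniformly bounded approximate solutions whose errors tend to zero in $L^1_t$. Then the exact solutions with the same data eventually exist on the whole interval, and their distance to the approximate solutions tends to zero uniformly.

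\subsection{Two approximation lemmas}
Call $f\in(C_c^\infty)^N$ \emph{separated} if its components have disjoint supports. For such $f$, put
\[
\Phi_k=\kappa K_0*\Big(\sum_l|f_l|^2-\sigma|f_k|^2\Big),\qquad(\Theta_\tau f)_k=e^{i\tau\Phi_k}f_k .
\]
The maps $\Theta_\tau$ preserve each $|f_k|$, so they form a group. Only the term $l=k$ of the exchange sum is nonzero for separated functions. Hence $\partial_\tau\Theta_\tau f=iG_{0,0}(\Theta_\tau f)$.

\begin{lemma}\label{chirp}
Let $f$ be separated and $\tau>0$. Define $T_\lambda\in(0,1/\lambda)$ by $\int_0^{T_\lambda}(1-\lambda t)^{-\gamma}dt=\tau$. For large $\lambda$, the solution with data $M_\lambda f$ exists on $[0,T_\lambda]$, and
\[
\|\phi(T_\lambda)-M_\lambda\Theta_\tau f\|_2\to0\qquad\text{as }\lambda\to\infty .
\]
\end{lemma}
\begin{proof}
We have $|x+y|^2-|x+y+z|^2+|x+z|^2=|x|^2-2y\cdot z$. So \eqref{k1} and density give the pseudoconformal identity
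\[
G_{a,t}(M_\lambda v)=(1-\lambda t)^{-\gamma}M_\lambda G_{a',t'}(v),\qquad a'=a(1-\lambda t),\quad t'=\frac t{1-\lambda t},
\]
for $v\in\Sigma^N$ and $0<t<1/\lambda$. Write $\phi=M_\lambda v$, and use the new time $s=\int_0^t(1-\lambda u)^{-\gamma}du\in[0,\tau]$. The equation becomes
\[
\partial_sv=iG_{a',t'}(v),\qquad v(0)=f,\qquad\text{where}\quad1-\lambda t=(1+(\gamma-1)\lambda s)^{-1/(\gamma-1)} .
\]
As $\lambda\to\infty$, we have $a'\to0$ for each $s>0$. Because $\gamma>2$, we also have
\[
t'\le\lambda^{-1}(1+(\gamma-1)\lambda\tau)^{1/(\gamma-1)}\to0 .
\]
Moreover $K_{a'}\to K_0$ in $L^1+L^\infty$ as $a'\to0$. By \eqref{sigma} and dominated convergence, $\Theta_sf$ solves the equation for $v$ with an error that tends to zero in $L^1([0,\tau],\Sigma^N)$. The approximation principle proves the lemma.
\end{proof}

\begin{lemma}\label{super}
Let $\phi^1,\dots,\phi^n$ be profiles of solutions on $[0,T]$. For large $L$, the solution with data $\sum_je^{ijLx_1}\phi^j(0)$ exists on $[0,T]$, and its profile satisfies
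\[
\sup_{0\le t\le T}\Big\|\phi(t)-\sum_je^{ijLx_1}\phi^j(t)\Big\|_\cW\to0\qquad\text{as }L\to\infty .
\]
\end{lemma}
\begin{proof}
By \eqref{k1}, each $e^{ijLx_1}\phi^j$ solves \eqref{prof}, and its $\cW$ norm does not depend on $L$. By the approximation principle and dominated convergence, it suffices to prove that
\[
\big\|\cN_{a,t}(e^{ij_1Lx_1}f,e^{ij_2Lx_1}g,e^{ij_3Lx_1}h)\big\|_\cW\to0
\]
for $t>0$ and $f,g,h\in\cW$, when $j_1,j_2,j_3$ are not all equal. By density we may assume that $U(t)f,U(t)g,U(t)h\in C_c^\infty$. Recall that
\[
U(t)(e^{ix\cdot\xi}f)(x)=e^{ix\cdot\xi-it|\xi|^2}(U(t)f)(x-2t\xi).
\]
If $j_1\ne j_2$, the expression vanishes for large $L$. If $j_1=j_2\neq j_3$, its norm equals $\|V(\cdot-2t(j_1-j_3)Le_1)\,U(t)h\|_\cW$ for a fixed $V\in\widehat L^\infty$. This tends to zero, because $C_c^\infty$ is dense in $\widehat L^\infty$ and $\|Vu\|_\cW\lesssim\|V\|_{\widehat L^\infty}\|u\|_\cW$.
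\end{proof}

\subsection{Proof of Theorem \ref{inflation}}
Fix a separated $f$ with all components nonzero. Then each $|\Phi_k|$ lies between two positive constants on the support of $f_k$. When $\sigma=1$, this uses $N\ge2$.

\begin{proof}[Proof of (1)]
In Steps 1 and 2, norms of functions of $(\theta,x)$ are taken on $\T\times\R^d$, with normalized measure on $\T=\R/2\pi\mathbb Z$.

\emph{Step 1: amplification by the limit flow.} For $n\ge1$ and $\eta>0$, put $c_j=(1+\eta j^2/n)^{1/2}$ and $\tau=1/\eta$. Then
\[
\big(\Theta_{\pm\tau}(c_jf)\big)_k=c_j\,e^{\pm i\tau\Phi_k}e^{\pm ij^2\Phi_k/n}f_k,\qquad1\le j\le n .
\]
The second derivative test of van der Corput \cite[Theorem 5.9]{Ti} gives
\[
\Big|\sum_{j=1}^ne^{ij\theta+i\alpha j^2/n}\Big|\le C\sqrt n
\]
uniformly for $\theta\in\T$ and $\alpha$ in a compact subset of $\R\setminus\{0\}$. The $L^2(\T)$ norm of this sum is $\sqrt n$, so all its $L^p(\T)$ norms are comparable to $\sqrt n$. With $D_n=\sum_{j=1}^ne^{ij\theta}$, we conclude that
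\[
\lim_{\eta\to0}\Big\|\sum_je^{ij\theta}\Theta_{\pm\tau}(c_jf)\Big\|_p\asymp\sqrt n,\qquad
\lim_{\eta\to0}\Big\|\sum_je^{ij\theta}c_jf\Big\|_p=\|D_n\|_p\|f\|_p ,
\]
with constants independent of $n$. The ratio $\|D_n\|_p/\sqrt n$ tends to $0$ if $p<2$, and to $\infty$ if $p>2$. Put $f^j=c_jf$ in the first case and $f^j=\Theta_{-\tau}(c_jf)$ in the second. Choosing $n$ large and then $\eta$ small, we obtain
\[
\|F_1\|_p>4\eps^{-2}\|F_0\|_p,\qquad\text{where}\quad F_0=\sum_je^{ij\theta}f^j,\quad F_1=\sum_je^{ij\theta}\Theta_\tau f^j .
\]

\emph{Step 2: normalization.} Replace each $f^j$ by $Af^j(\mu\,\cdot)$ and $\tau$ by $\tau A^{-2}\mu^{d-\gamma}$, with $A,\mu>0$. This rescales $F_0$ and $F_1$ in the same way. Since $p\ne2$, we can arrange that $\|F_0\|_p=\|F_0\|_2=\eps/2$. Then $\|F_1\|_p>2/\eps$. By duality there are an index $k$ and a finite sum $\zeta=\sum_{j\in\mathbb Z}e^{ij\theta}\zeta_j(x)$, with $\zeta_j\in C_c^\infty$, such that
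\[
\|\zeta\|_{p'}<1,\qquad\Big|\sum_{j=1}^n\big\langle(\Theta_\tau f^j)_k,\zeta_j\big\rangle\Big|>\eps^{-1}.
\]

\emph{Step 3: exact solutions.} By Lemma \ref{chirp}, we can fix $\lambda>1/\eps$ so large that the profiles $\phi^j$ with data $M_\lambda f^j$ exist up to $T=T_\lambda<\eps$ and satisfy
\begin{equation}\label{pair}
\Big|\sum_{j=1}^n\langle\phi^j_k(T),M_\lambda\zeta_j\rangle\Big|>\eps^{-1}.
\end{equation}
Now take $\psi_0(x)=M_\lambda F_0(Lx_1,x)$ and $\zeta^L(x)=M_\lambda\zeta(Lx_1,x)$. Averaging over the fast variable shows that $\|\psi_0\|_{L^p\cap L^2}<\eps$ and $\|\zeta^L\|_{p'}<1$ for large $L$; for the exponent $\infty$ this is immediate. By Lemma \ref{super}, the solution with data $\psi_0$ exists on $[0,T]$ for large $L$. The same lemma and the Riemann--Lebesgue lemma show that $\langle\phi_k(T),\zeta^L\rangle$ converges to the sum in \eqref{pair}. Hence $\|\phi(T)\|_p>\eps^{-1}$ for large $L$.
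\end{proof}

\begin{proof}[Proof of (2)]
Multiplying $f$ by a small constant, we may assume that $\|f\|_{L^p\cap L^2}<\delta/2$ and that $0<|\Phi_1|<2\pi$ on the support of $f_1$. Put $c=\frac12\|(e^{i\Phi_1}-1)f_1\|_2>0$. For small $\eta>0$, take
\[
\psi_0=M_\lambda f,\qquad\widetilde\psi_0=(1+\eta)^{1/2}M_\lambda f,\qquad\tau=1/\eta .
\]
These data have norm less than $\delta$, and they are within $\eps$ of each other, for every $\lambda$. By Lemma \ref{chirp},
\[
\lim_{\lambda\to\infty}\|\phi_1(T_\lambda)-\tilde\phi_1(T_\lambda)\|_2=\big\|\big((1+\eta)^{1/2}e^{i\Phi_1}-1\big)f_1\big\|_2 .
\]
The right side exceeds $c$ when $\eta$ is small. Since $T_\lambda\to0$, the proof is complete.
\end{proof}

\end{document}
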